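\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newcommand\LL{\mathcal L}
\newcommand\OO{\mathcal O}
\newcommand\X{\mathcal X}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\one{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\title[Arithmetic positivity of the CM line]{Arithmetic positivity of the CM line bundle for varieties with a torus action}
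\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The arithmetic CM degree of a Fano variety is minus its anticanonical height. Andreasson and Berman conjecture that projective space has the largest height among K-semistable Fano varieties. We prove this inequality, in all dimensions and for all normal integral models, for varieties with a torus action of complexity one, and more generally when the quotient by the torus is a projective space with a hyperplane arrangement. We also prove the logarithmic form of the inequality for all normal arithmetic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Fine--Ross \cite{FR}, building on Cornalba--Harris \cite{CH}, showed that one asymptotically Hilbert semistable fibre forces the CM degree of a family over a curve to be non-negative. For a family $\X\to B$ of $n$-dimensional Fano varieties this degree is $-(-K_{\X/B})^{n+1}$. In that case K-semistability of the general fibre is enough \cite{CP}, and the CM line is ample on the moduli space \cite{XZ}. If $B$ is replaced by the spectrum of a ring of integers, the intersection number becomes a height and the bound can no longer be zero. Andreasson--Berman \cite{AB1,AB2} conjecture that the correct bound is the height of $\PP^n_\ZZ$, just as $\PP^n$ has the largest degree among K-semistable Fano varieties \cite{FujVol}.

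In this paper we prove their inequality for varieties of \emph{arrangement type}. These carry an action of a torus, of rank $r$ say, whose quotient is $\PP^d$ with the special orbits lying over hyperplanes. The class contains toric varieties, all Fano varieties of complexity one, and quadrics. Our main result (Theorem \ref{thm:main}) says that every normal integral model of such a K-semistable log Fano pair, of degree $V$ and normalised height $h$, satisfies
$$2h+\log\frac{V}{n!}\ \le\ r\log(2\pi^2)+2h(\PP^d_\ZZ)+\log\frac{(d+1)^d}{d!}\ \le\ n\log(2\pi^2).$$
The torus is not required to act on the model or to preserve the metric. Combined with the recently established gap below the degree of $\PP^n$, this gives the conjectured inequality for these varieties. For $n=1$ it gives the logarithmic inequality with arbitrary boundary; for general models this was known with at most three boundary points. We do not prove the conjecture for arbitrary Fano varieties, and we do not address uniqueness of the extremal model.

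We begin by writing the height as a sum of local terms. As in the argument of Cornalba--Harris, stability provides a non-vanishing invariant, here a product of determinants of the hyperplanes. We bound each local term by the size of this invariant and apply the product formula. At infinite places the bound comes from Berndtsson's convexity theorem and the Santal\'o inequality. The main work is at finite places, where we use Wronskians in place of convexity. This needs no assumption on the singularities of the special fibres. The last section contains examples.
\vspace{4mm}

{\bf Notation and Conventions: } Throughout, $F$ is a number field. Its absolute values $|\cdot|_v$ extend the standard ones on $\QQ$, and $n_v=[F_v:\QQ_v]/[F:\QQ]$. We write line bundles additively and put $\one=(1,\dots,1)$. For a holomorphic volume form $\Omega$, the measure $|\Omega|^2$ is normalised so that $|dz|^2$ is Lebesgue measure. The letter $C$ denotes constants independent of the integer $k$.

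\section{Definition of the height}

An \emph{arithmetic log Fano variety} $(\X,\D)$ consists of a normal scheme $\X$, flat and projective over $\OO_F$, and an effective $\QQ$-divisor $\D$, such that
$$\LL=-(K_{\X/\OO_F}+\D)$$
is a relatively ample $\QQ$-line bundle. We write $(X,D,L)$ for the generic fibre, which we assume geometrically integral and klt of dimension $n\ge1$. Put $V=L^n$.

A continuous metric on $L$ at an infinite place determines a measure on the complex points of $X$. Away from $D$ it is $\|\Omega^{-1}\|^2|\Omega|^2$, for any local volume form $\Omega$. We fix at each infinite place a continuous plurisubharmonic metric for which this measure has mass one.

\begin{defn}
The \emph{normalised height} is
$$h=\frac{\overline{\LL}^{\,n+1}}{(n+1)V[F:\QQ]}.$$
\end{defn}

Thus the arithmetic CM degree, divided by $[F:\QQ]$, is $-(n+1)Vh$. For $\PP^n_\ZZ$ with the Fubini--Study metric $h=h_n$, where by \cite{AB1}
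\begin{equation}\label{eq:hn}
2h_n=(n+1)\sum_{j=1}^n\frac1j-n+\log\frac{\pi^n}{n!}.
\end{equation}

\begin{conj}[Andreasson--Berman \cite{AB1,AB2}]\label{conj}
If $(X,D)$ is K-semistable then $Vh\le(n+1)^nh_n$.
\end{conj}

\begin{defn}
Let $T$ be a torus of rank $r$ acting faithfully on $(X,D)$ over $\overline F$, and put $d=n-r$. The pair is of \emph{arrangement type} if there are hyperplanes $H_1,\dots,H_m\subset\PP^d$ and an invariant open set $X^\circ\subset X\setminus D$ such that
\begin{enumerate}
\item $X^\circ$ is equivariantly isomorphic to $(\PP^d\setminus\bigcup H_i)\times T$, and
\item for each prime divisor $G\subset X\setminus X^\circ$, the restriction of $\ord_G$ to the function field of $\PP^d$ is either trivial or a positive multiple of some $\ord_{H_i}$.
\end{enumerate}
In the first case of (2) we call $G$ \emph{horizontal}, and in the second we say that $G$ lies \emph{over} $H_i$.
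\end{defn}

The hyperplanes need not be in general position, and we are free to add more. We allow $r=0$ and $d=0$; the steps below that concern $T$, or $\PP^d$, are then empty.

\section{The height as a sum of local terms}\label{sec:local}

From now on $(X,D)$ is K-semistable and of arrangement type.

We may replace $F$ by a finite extension and $\X$ by the normalisation of its base change. Indeed, the base change is Gorenstein in codimension one, so normalising only adds an effective conductor to $\D$, and $h$ is unchanged. We therefore assume that $T$ is split and that all the data above are defined over $F$. By the reduced fibre theorem \cite{BLR} we also assume that the fibres of $\X$ are geometrically reduced.

Choose affine coordinates $z_1,\dots,z_d$ whose hyperplane at infinity is general, and affine equations $\ell_i$ for the $H_i$. A \emph{basis} is a set $B$ of $d+1$ indices such that $(\ell_i)_{i\in B}$ is linearly independent. We write $\det B\in F^\times$ for the determinant of these functions with respect to $1,z_1,\dots,z_d$. After adding hyperplanes there is at least one basis, and then each index lies in a basis. Let $t_1,\dots,t_r$ be coordinates on $T$ and put
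$$\Omega=dz_1\wedge\dots\wedge dz_d\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}.$$
We identify a rational function $f$ with the section $f\Omega^{-k}$, so that the space of sections of $\lfloor kL\rfloor$ is
$$R_k=\{f\in F(X):\dv f\ge k(\dv\Omega+D)\}.$$

Let $G\subset X\setminus X^\circ$ be a prime divisor, with coefficient $d_G\in[0,1)$ in $D$. Since $G$ is invariant,
$$\ord_G\Big(\sum_u g_u(z)t^u\Big)=\min_u\big(e_G\ord_{H_i}g_u+\langle n_G,u\rangle\big),\qquad \ord_G\Omega=e_G-1,$$
for some $n_G\in\ZZ^r$. Here $e_G\ge1$ if $G$ lies over $H_i$, and $e_G=0$ if $G$ is horizontal. Some divisor lies over each $H_i$, because the $R_k$ are finite dimensional. For $\alpha\in\RR^r$ set
$$\mu_i(\alpha)=\max_{G\text{ over }H_i}\frac{e_G-1+d_G-\langle n_G,\alpha\rangle}{e_G},\qquad\delta(\alpha)=d+1-\sum_i\mu_i(\alpha).$$
The functions $\mu_i$ are convex and $\mu_i(0)\ge0$. Let $P\subset\RR^r$ be the polytope on which $\delta\ge0$ and $\langle n_G,\alpha\rangle\ge d_G-1$ for all horizontal $G$. Then $R_k$ has the basis
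\begin{equation}\label{eq:basis}
t^u z^\gamma\prod_i\ell_i^{m_i(u)},\qquad u\in kP\cap\ZZ^r,\quad|\gamma|\le\delta_u,
\end{equation}
where $m_i(u)=\lceil k\mu_i(u/k)\rceil$ and $\delta_u=k(d+1)-\sum m_i(u)$. Put $N_k=\dim R_k$. As $k\to\infty$ the weights $u/k$ of this basis become distributed according to the probability density
$$\rho=\frac{n!}{V}\,\frac{\delta^d}{d!}\quad\text{on }P.$$
Define $w_i=\int\mu_i\rho$ and $w=\frac1{d+1}\sum w_i$, so that
\begin{equation}\label{eq:meandelta}
\int\delta\rho=(d+1)(1-w).
\end{equation}
In particular $w<1$. Stability is used only through the next lemma.

\begin{lem}\label{lem:stable}
The barycentre of $\rho$ is $0$. Moreover there are rational numbers $p_B\ge0$, indexed by the bases, with
$$w_i=\sum_{B\ni i}p_B,\qquad w=\sum_Bp_B.$$
\end{lem}

\begin{proof}
By \cite{FujVal,Li}, every divisorial valuation $\nu$ satisfies $A_{X,D}(\nu)\ge S(\nu)$. Here $A_{X,D}$ is the log discrepancy, and $S(\nu)$ is the limit of $1/k$ times the average vanishing order of a basis of $R_k$ compatible with $\nu$. Take
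$$\nu\Big(\sum g_ut^u\Big)=\min_u\big(\nu_0(g_u)+\langle\xi,u\rangle\big),$$
where $\xi\in\ZZ^r$ and $\nu_0$ is the order along a linear subspace $W\subset\mathbb A^d$ of codimension $c\ge0$. The log discrepancy of $\nu$ for the sub-pair $(X,-\dv\Omega)$ is $c$. So the inequality says that the limiting average of $\nu(f)/k$ is at most $c$.

Taking $c=0$ and both signs of $\xi$ gives the first claim. By convexity it follows that $w_i\ge\mu_i(0)\ge0$. Now take $\xi=0$. Polynomials of degree at most $e$ have average order $ce/(d+1)$ along $W$. Using \eqref{eq:meandelta} we get $\sum_{H_i\supset W}w_i+c(1-w)\le c$, that is,
$$\sum_{H_i\supset W}w_i\le cw.$$
This holds for every non-empty intersection $W$ of the $H_i$. By Edmonds' description of the base polytope of a matroid \cite{Ed}, the rational vector $(w_i)$ is therefore $w$ times a convex combination of indicator vectors of bases.
\end{proof}

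We next put a norm on $R_k$ at each place $v$. If $v$ is infinite we choose a Hermitian norm lying between the sup norm and $\sqrt{N_k}$ times the sup norm.

If $v$ is finite then $\X$ is smooth at each generic point $y$ of the fibre over $v$. Choose \'etale coordinates $x_1,\dots,x_n$ at $y$ and write $f\Omega^{-k}=g_y\,(dx_1\wedge\dots\wedge dx_n)^{-k}$. We set
$$\|f\|_v=\max_y|g_y|_y,$$
where $|\cdot|_y$ is the extension of $|\cdot|_v$ with valuation ring $\OO_{\X,y}$. These norms are submultiplicative and have orthonormal bases. Since $\D\ge0$, integral sections of $k\LL$ have norm at most one.

At each place,
\begin{equation}\label{eq:compare}
C^{-k}\|f\|_v\le\max|\text{coefficients of $f$ in \eqref{eq:basis}}|_v\le C^k\|f\|_v.
\end{equation}
The first inequality holds because, by Gordan's lemma, the elements \eqref{eq:basis} are monomials in finitely many sections. For the second, note that $|f|\le C^k\|f\|_v$ on a fixed small polydisc in $X^\circ$, and that $f$ becomes a polynomial of degree $O(k)$ after clearing powers of the $t_j$ and $\ell_i$.

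Let $\omega_k\in\det R_k$ be the wedge product of the basis \eqref{eq:basis}, and define
$$E_v=\limsup_{k}\ \frac{-\log\|\omega_k\|_v}{kN_k},$$
where $k$ runs through the multiples of a fixed sufficiently divisible integer.

\begin{lem}\label{lem:sum}
We have $E_v=0$ for almost all $v$, and $h\le\sum_vn_vE_v$.
\end{lem}

\begin{proof}
For almost all $v$ there is a single $y$, it is the Gauss point in the coordinates $(z,t)$, and the $\ell_i$ have Gauss norm one. Then \eqref{eq:basis} is orthonormal for every $k$. By the arithmetic Hilbert--Samuel formula (\cite{Zh95}; see also \cite[Section 2]{AB1}), $h$ is the limit of the arithmetic degree of $H^0(\X,k\LL)$ divided by $kN_k[F:\QQ]$. Our finite norms are no larger than those defined by this lattice, which gives the inequality.
\end{proof}

\section{The bound at a finite place}\label{sec:finite}

We fix a finite place $v$ and drop it from the notation for norms. Norms are extended to complete field extensions of $F_v$ by keeping an orthonormal basis orthonormal. Bounds for multilinear maps are preserved by such extensions.

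\begin{prop}\label{prop:finite}
For finite $v$ we have $E_v\le-\sum_Bp_B\log|\det B|_v$.
\end{prop}

The proof takes three lemmas. The first is where we use that $\LL$ is anticanonical on the model.

\begin{lem}\label{lem:wronskian}
Let $1\le j\le k$, $M=\binom{j+n}n$ and $J=Mj/(n+1)$. For any transcendence basis $\zeta$ of $F(X)$, the formula
$$W(f_1,\dots,f_M)=\det\Big(\frac{\partial_\zeta^\beta f_i}{\beta!}\Big)_{i,\,|\beta|\le j}\cdot\Big(\frac{d\zeta_1\wedge\dots\wedge d\zeta_n}\Omega\Big)^J$$
defines the same multilinear map $R_k^M\to R_{Mk-J}$. It has norm at most one.
\end{lem}

\begin{proof}
The determinant is that of the $j$-jets of the $f_i$. A change of coordinates acts on jets by a block triangular matrix whose diagonal blocks are the symmetric powers of the Jacobian matrix. Its determinant is the $J$th power of the Jacobian, so $W$ is independent of $\zeta$. In the same way, multiplying each $f_i$ by a function $g$ multiplies the determinant by $g^M$. Thus if $f_i\Omega^{-k}=g_i(dx)^{-k}$ in coordinates $x$, then
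$$W\,\Omega^{J-Mk}=\det(\partial_x^\beta g_i/\beta!)\,(dx)^{J-Mk}.$$
At the generic point of a prime divisor of $X$ with coefficient $a$ in $D$, each $g_i$ vanishes to order at least $\lceil ka\rceil$. Hence the determinant vanishes to order at least $Mka$, and $W\in R_{Mk-J}$. At a point $y$ as above, the operators $\partial_x^\beta/\beta!$ preserve $\OO_{\X,y}$ because the coordinates are \'etale. This gives the bound on the norm.
\end{proof}

Let $K/F_v$ be a complete extension and let $x\in\mathbb A^d(K)$ lie on none of the $H_i$. Let $I$ be a set of $d$ indices such that the linear parts of $(\ell_i)_{i\in I}$ have non-zero determinant $\det I$. Expand elements of $R_k\otimes K$ in the coordinates
$$\zeta=\big(t_1,\dots,t_r,\ (\ell_i-\ell_i(x))_{i\in I}\big).$$
Write $\nu(f)\in\ZZ^r\times\ZZ^I$ for the lexicographically smallest exponent in $f$, and $\lead f$ for its coefficient. By \eqref{eq:basis} the values of $\nu$ are the $(u,\gamma)$ with $u\in kP$, $\gamma\ge0$ and $|\gamma|\le\delta_u$. So the Okounkov body is
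$$\Delta=\{(\alpha,a):\alpha\in P,\ a\ge0,\ |a|\le\delta(\alpha)\}.$$
By Lemma \ref{lem:stable} and \eqref{eq:meandelta}, its barycentre is $(0,(1-w)\one)$. For a value $\eta$ of $\nu$ put
$$c_k(\eta)=\sup\Big\{\log\frac{|\lead f|}{\|f\|}:f\in R_k\otimes K,\ \nu(f)=\eta\Big\}.$$
This is superadditive in $(k,\eta)$, and at most $Ck$ by \eqref{eq:compare}. By \cite[Theorem 3.1]{WN} there is a concave function $c$ on the interior of $\Delta$, the Chebyshev transform, such that $c_k(\eta_k)/k\to c(p)$ whenever $\eta_k/k$ tends to an interior point $p$.

Call an affine function $\lambda\ge c$ a \emph{support} if it equals $c$ at some interior point. By superadditivity a support satisfies $c_k(\eta)\le k\lambda(\eta/k)$ for all $k$ and $\eta$.

\begin{lem}\label{lem:support}
Every support satisfies $\lambda(0,\one)\le-\log|\det I|$.
\end{lem}

Notice that $(0,\one)$ may lie outside $\Delta$.

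\begin{proof}
Every support is a convex combination of limits of supports at points where $c$ is differentiable. So we may assume that $\lambda$ is tangent to $c$ at such a point $p$.

Fix a small $\epsilon>0$ and put $j=\lfloor\epsilon k\rfloor$. Let $\eta_1,\dots,\eta_M$ be the points $\lfloor kp\rfloor+\beta$ with $\beta\ge0$ and $|\beta|\le j$. For large $k$ there are $f_i$ with $\nu(f_i)=\eta_i$. The jet determinant of the monomials $\zeta^{\eta_i}$ is $\pm\zeta^{M\lfloor kp\rfloor}$, and $d\zeta/\Omega=\pm(\det I)\,t_1\cdots t_r$. Hence
$$\nu(W)=\sum\eta_i-J(0,\one),\qquad\lead W=\pm(\det I)^J\prod\lead f_i.$$
Lemma \ref{lem:wronskian} now gives
$$\sum c_k(\eta_i)+J\log|\det I|\ \le\ c_{Mk-J}(\nu(W))\ \le\ \sum k\lambda(\eta_i/k)-J\lambda(0,\one).$$
The convergence to $c$ is uniform near $p$, and $c$ is differentiable at $p$. So
$$\limsup_{k\to\infty}\ \max_i\big(\lambda(\eta_i/k)-c_k(\eta_i)/k\big)=o(\epsilon).$$
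Since $J/(Mk)\to\epsilon/(n+1)$, we may divide by $J$, let $k\to\infty$, and then let $\epsilon\to0$.
\end{proof}

To pass from $(0,\one)$ to the barycentre we need to control the slope of a support. This requires a good choice of $x$.

\begin{lem}\label{lem:point}
Let $\epsilon>0$. There are $K$ and $x$ as above such that, for every choice of $I$, some support satisfies
$$\frac{\partial\lambda}{\partial a_i}\ge-\log|\ell_i(x)|-2\epsilon\qquad\text{for all }i\in I.$$
\end{lem}

\begin{proof}
\emph{Step 1: a norm on polynomials.} The point $0$ is interior to $P$ by Lemma \ref{lem:stable}, so $\delta(0)>0$. We use only those $k$ for which all $k\mu_i(0)$ are integers, and write $\sigma^k=\prod\ell_i^{k\mu_i(0)}$. The weight zero part of $R_k$ is $\sigma^kQ_k$, where $Q_k$ is the space of polynomials in $z$ of degree at most $k\delta(0)$.

For $q\in Q_k$ let $|q|_k$ be the infimum of $\|f\|$ over all $f$ of the form $\sigma^kq$ plus terms of lexicographically positive weight. These quotient norms are submultiplicative and commute with extension of scalars. On the Berkovich affine space over $F_v$ define
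$$\phi(z)=\sup_{k,\,q}\ \frac1k\log\frac{|q(z)|}{|q|_k}.$$
This function is lower semicontinuous, and by \eqref{eq:compare} it differs from $\delta(0)\log\max(1,|z|)$ by a bounded function. Using orthonormal bases one sees that its definition commutes with extension of scalars.

If $q\in Q_k\otimes K$ has degree less than $k\delta(0)$, then
\begin{equation}\label{eq:spectral}
\lim_{l\to\infty}|q^l|_{kl}^{1/l}\le\sup_z|q(z)|e^{-k\phi(z)},
\end{equation}
where $z$ runs over the Berkovich affine space over $K$. Indeed, by \cite[Theorem 1.3.1]{Berk} the left side is the value on $q$ of a bounded multiplicative seminorm on $\bigoplus Q_k\otimes K$. On homogeneous elements such a seminorm is evaluation at a point of projective space, rescaled by a factor $\theta^k$ on $Q_k$. If the point is at infinity then the seminorm kills $q$. If it is an affine point $z$, boundedness gives $\theta\le e^{-\phi(z)}$.

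\emph{Step 2: the point $x$.} Choose a convex function $\chi\colon\RR\to\RR$ which has a corner at each point of $\epsilon\ZZ$ and is linear in between. We require its slopes to be rational and to lie in a compact subinterval of $(0,\delta(0)/m)$. Put
$$b(z)=\sum_{i=1}^m\chi(\log|\ell_i(z)|).$$
Then $\phi-b$ is lower semicontinuous and tends to $+\infty$ along each $H_i$ and at infinity. So it attains its minimum. Let $K$ be the completed residue field of a minimum point and $x$ the corresponding $K$-point. Write $s_i=\log|\ell_i(x)|$, and let $e_i$ be the left derivative of $\chi$ at $s_i$.

Fix $I$, and for a support $\lambda$ write $\lambda_0(a)=\lambda(0,a)-\log|\sigma(x)|$.

\emph{Step 3: a lower bound on the axes.} Let $i\in I$. Let $p$ be the largest corner of $\chi$ less than $s_i$, so $s_i-p\le\epsilon$. Let $a_i\in(0,e_i)$ be the jump of $\chi'$ at $p$. For all real $s$,
\begin{equation}\label{eq:chi}
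a_i\max(s,s_i)+(e_i-a_i)s\le\chi(s)-\chi(s_i)+e_is_i+a_i\epsilon.
\end{equation}
For $s\ge s_i$ this follows from the supporting line of slope $e_i$ at $s_i$. For $s<s_i$ it follows from the supporting line of slope $e_i-a_i$ at $p$. For sufficiently divisible $k$ consider
$$q=(\ell_i-\ell_i(x))^{ka_i}\,\ell_i^{k(e_i-a_i)}\prod_{l\ne i}\ell_l^{ke_l},$$
which has degree less than $k\delta(0)$. The ultrametric inequality, \eqref{eq:chi} and the convexity of $\chi$ give
$$\tfrac1k\log|q(z)|\le b(z)-b(x)+\sum_le_ls_l+a_i\epsilon.$$
By the choice of $x$ we have $b(z)-b(x)\le\phi(z)-\phi(x)$. On the other hand $\frac1k\log|\lead q|=\sum e_ls_l-a_is_i$. Applying \eqref{eq:spectral} we find that every support satisfies
\begin{equation}\label{eq:axis}
\lambda_0(a_i\mathbf e_i)\ge\phi(x)-a_i(s_i+\epsilon),
\end{equation}
where $\mathbf e_i$ is the $i$th coordinate vector.

\emph{Step 4: an upper bound near the vertex.} We claim that
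\begin{equation}\label{eq:vertex}
c(0,a)-\log|\sigma(x)|\le\phi(x)+C|a|
\end{equation}
whenever $(0,a)$ is interior to $\Delta$. Fix $k_1$ large enough that $g=\sigma^{k_1}\ell_1\cdots\ell_m$ lies in $R_{k_1}$. For $f\in R_k\otimes K$ and $\gamma\in\ZZ^I_{\ge0}$ put
$$f'=g^{|\gamma|}\,\partial^\gamma f/\gamma!,$$
with derivatives taken in the coordinates $(\ell_i)_{i\in I}$. Each derivative preserves weights, lowers the degree in $z$, and lowers the order along any $H_l$ by at most one. So the inequalities defining $R_k$ show that $f'\in R_{k'}\otimes K$, where $k'=k+k_1|\gamma|$.

Moreover $\|f'\|\le C^{|\gamma|}\|f\|$. To see this, note that the \'etale coordinates at a point $y$ are algebraic functions of $(z,t)$, so their Taylor coefficients grow at most exponentially for $|\cdot|_y$. By the chain rule $\partial^\gamma/\gamma!$ then has norm at most $C^{|\gamma|}$ for $|\cdot|_y$.

Suppose now that $\nu(f)=(0,\gamma)$. Then $f'$ has no terms of negative weight, and its weight zero part takes the value $g(x)^{|\gamma|}\lead f$ at $x$. By the definition of $\phi$,
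$$|g(x)|^{|\gamma|}\,|\lead f|\le|\sigma(x)|^{k'}e^{k'\phi(x)}\|f'\|.$$
Taking logarithms, dividing by $k$ and letting $\gamma/k\to a$ proves \eqref{eq:vertex}.

\emph{Step 5: conclusion.} Take a support at $(0,\theta\one)$ with $\theta>0$ small, and let $\xi_i=\partial\lambda/\partial a_i$. By \eqref{eq:axis} and \eqref{eq:vertex},
$$a_i\xi_i=\lambda_0(a_i\mathbf e_i)-\lambda_0(\theta\one)+\theta\sum_l\xi_l\ge-a_i(s_i+\epsilon)-C\theta+\theta\sum_l\xi_l.$$
The number $\sum\xi_l$ is a slope of the concave function $\theta\mapsto c(0,\theta\one)$, so it stays bounded below as $\theta\to0$. Hence $\xi_i\ge-s_i-2\epsilon$ for small $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Take $x$ as in Lemma \ref{lem:point}, any $I$, and the support $\lambda$ which that lemma provides. Again put $s_i=\log|\ell_i(x)|$.

In \eqref{eq:basis} replace $z^\gamma$ by $\prod_{i\in I}(\ell_i-\ell_i(x))^{\gamma_i}$. This multiplies $\omega_k$ by a power of $\pm\det I$, with exponent $kN_k(1-w+o(1))$ by \eqref{eq:meandelta}. The new basis element indexed by $(u,\gamma)$ has $\nu=(u,\gamma)$ and leading coefficient $\prod\ell_i(x)^{m_i(u)}$. So its norm modulo elements of larger $\nu$ is
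$$\exp\Big(\sum m_i(u)s_i-c_k(u,\gamma)\Big).$$
The norm of the wedge product is the product of these quotient norms. Using $c_k(\eta)\le k\lambda(\eta/k)$ we obtain
$$E_v\le\lambda(0,(1-w)\one)-\sum_iw_is_i+(1-w)\log|\det I|.$$
Lemmas \ref{lem:support} and \ref{lem:point} turn this into
\begin{equation}\label{eq:EI}
E_v\le w\Big(\sum_{i\in I}s_i-\log|\det I|\Big)-\sum_iw_is_i+2d\epsilon.
\end{equation}

Now let $B$ be a basis. Move the origin to $x$ and expand $\det B$ along the column of constant terms. This gives an index $l\in B$ with $|\det B|\le|\ell_l(x)|\,|\det(B\setminus l)|$. Taking $I=B\setminus l$ in \eqref{eq:EI},
$$E_v\le w\Big(\sum_{i\in B}s_i-\log|\det B|\Big)-\sum_iw_is_i+2d\epsilon.$$
If $w=0$ then all $w_i$ vanish and $E_v\le2d\epsilon$. Otherwise average over $B$ with weights $p_B/w$; the terms in $s_i$ cancel by Lemma \ref{lem:stable}. Letting $\epsilon\to0$ completes the proof.
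\end{proof}

\section{The bound at an infinite place}\label{sec:infinite}

We first recall some facts about $\PP^d$. Regard a continuous plurisubharmonic metric on $\OO(e)$, for real $e>0$, as a function $\phi$ on $\CC^d$ that grows like $e\log|z|^2$. With $\phi_0=e\log\max(1,|z_1|^2,\dots,|z_d|^2)$, its energy is
$$\E(\phi)=\frac1{(d+1)e^d}\sum_{j=0}^d\int(\phi-\phi_0)\,(dd^c\phi)^j\wedge(dd^c\phi_0)^{d-j}.$$
If $e=0$ then $\phi$ is a constant and we put $\E(\phi)=\phi$. The energy is homogeneous and concave, hence superadditive. Pulling back by $g\in GL_{d+1}$ adds $\frac{2e}{d+1}\log|\det g|$ to it. On toric metrics it is the average of minus the Legendre transform, so $\log(1+|z|^2)$ has energy $\kappa_d=\frac12+\dots+\frac1{d+1}$.

If $q_1,\dots,q_N$ is a basis of the polynomials of degree at most $e$, with determinant $\det q$ with respect to the monomials, then
\begin{equation}\label{eq:balanced}
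\frac2N\log|\det q|\le\E\Big(\log\sum|q_j|^2\Big)+O(\log(e+2)),
\end{equation}
uniformly in $q$. Indeed, the energy minus the left side is smallest for a balanced basis \cite{Zh96,Don}. The monomials multiplied by square roots of multinomial coefficients are balanced, and for them \eqref{eq:balanced} follows from Stirling's formula.

\begin{lem}\label{lem:arrangement}
Let $p'_B\ge0$ be rational numbers with $0<w'=\sum p'_B<1$, and put $w'_i=\sum_{B\ni i}p'_B$. Every continuous plurisubharmonic metric $\Phi$ on $\OO((d+1)(1-w'))$ satisfies
$$\E(\Phi)+\log\int_{\CC^d}e^{-\Phi}\prod_i|\ell_i|^{-2w'_i}|dz|^2\le2h_d-d\log(1-w')-2\sum_Bp'_B\log|\det B|.$$
\end{lem}

\begin{proof}
By H\"older's inequality with exponents $w'/p'_B$ we may assume that there is only one basis. Use its elements as homogeneous coordinates. In the old coordinates the energy is larger by $2(1-w')\log|\det B|$ and the logarithm of the integral is smaller by $2\log|\det B|$. This accounts for the last term, so we may assume that the $H_i$ are the coordinate hyperplanes.

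The left side is now minus the Ding functional of $(\PP^d,w'\sum H_i)$. It is maximised by any K\"ahler--Einstein metric \cite{Bern,BBEGZ}, for example by
$$\Phi=(d+1)\log\Big(1+\sum|z_i|^{2(1-w')}\Big).$$
This metric has energy $(d+1)\kappa_d$, and the integral is $\pi^d/(d!\,(1-w')^d)$. Now compare with \eqref{eq:hn}.
\end{proof}

We also use the functional Santal\'o inequality \cite{AKM}. It says that if $\psi$ is convex on $\RR^r$, with Legendre transform $\psi^*$, and $e^{-\psi}$ is integrable with barycentre $0$, then $\int e^{-\psi}\int e^{-\psi^*}\le(2\pi)^r$. Translating $\psi$ and applying Jensen's inequality gives
\begin{equation}\label{eq:santalo}
\log\int e^{-\psi}\le\int\psi^*\varrho+\int\varrho\log\varrho+r\log2\pi
\end{equation}
whenever $e^{-\psi}$ is integrable and $\varrho$ is a bounded, compactly supported probability density with barycentre $0$.

\begin{prop}\label{prop:infinite}
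For infinite $v$ we have
$$2E_v\le r\log(2\pi^2)+2h_d+\log\frac{(d+1)^d}{d!}-\log\frac V{n!}-2\sum_Bp_B\log|\det B|_v.$$
\end{prop}

\begin{proof}
\emph{Step 1: an invariant norm.} For a Hermitian norm on $R_k\otimes\CC$ with orthonormal basis $(f_j)$, put
$$Z=\int\Big(\sum|f_j|^2\Big)^{-1/k}|\Omega|^2.$$
Our norm dominates the sup norm, and the measure of our metric has mass one. So our norm has $Z\ge1$. By Berndtsson's theorem \cite{Bern}, in the form for klt pairs in \cite{BBEGZ}, $-\log Z$ is convex along geodesics in the space of Hermitian norms.

Consider the norms which have $Z\ge1$, induce the given norm on $\det R_k$, and are within a factor $C^k$ of the norm making \eqref{eq:basis} orthonormal. They form a compact convex set, non-empty by \eqref{eq:compare} and preserved by the compact subtorus of $T$. By Cartan's theorem this set contains a fixed point. We may therefore assume that the weight spaces are orthogonal.

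Choose an orthonormal basis $t^u\prod\ell_i^{m_i(u)}q_{u,j}$ of each non-zero weight space, and put
$$\phi_u=\tfrac1k\log\sum_j|q_{u,j}|^2.$$
This is a metric on $\OO(\delta_u/k)$, and it differs from $\frac{\delta_u}k\log(1+|z|^2)$ by at most $C$. Let $\pi_u$ be the dimension of the weight space divided by $N_k$. By \eqref{eq:balanced},
\begin{equation}\label{eq:energy}
\frac{-2\log\|\omega_k\|}{kN_k}\le\sum_u\pi_u\E(\phi_u)+o(1).
\end{equation}

\emph{Step 2: integration over $T$.} Fix a small rational $\epsilon>0$. Let $\varrho$ be the push-forward of $\rho$ under $\alpha\mapsto(1-\theta)\alpha$, where $\theta>0$. It has barycentre $0$ and is supported in the interior of $P$. Distribute the mass of $\varrho$ at each point among the vertices of the surrounding cube of $\frac1k\ZZ^r$ by multilinear interpolation. This gives weights $\pi'_u$ such that
$$\int U\varrho\le\sum\pi'_uU(u/k)\quad\text{for every convex }U.$$
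Choose $\theta$ small and then $k$ large, so that $\pi'_u$ is supported on weights of $R_k$ and
$$\sum|\pi'_u-\pi_u|\le\epsilon,\qquad\Big|\int\varrho\log\varrho-\int\rho\log\rho\Big|\le\epsilon,\qquad|\tilde w_i-w_i|\le\epsilon,$$
where $\tilde w_i=\sum\pi'_um_i(u)/k$.

For fixed $z$ outside the $H_i$, the function $\psi=\frac1k\log\sum|f_j|^2$ is convex in the variables $\tau_j=\log|t_j|^2$, and
$$\psi^*(u/k)\le-\phi_u(z)-\sum_i\frac{m_i(u)}k\log|\ell_i(z)|^2.$$
Integrating out the arguments of the $t_j$ turns $|\Omega|^2$ into $\pi^r\,d\tau\,|dz|^2$. Put $\Phi=\sum\pi'_u\phi_u$. Then \eqref{eq:santalo} and $Z\ge1$ give
\begin{equation}\label{eq:marginal}
0\le r\log(2\pi^2)+\int\rho\log\rho+\epsilon+\log\int_{\CC^d}e^{-\Phi}\prod|\ell_i|^{-2\tilde w_i}|dz|^2.
\end{equation}
Superadditivity gives $\E(\Phi)\ge\sum\pi_u\E(\phi_u)-O(\epsilon)$.

\emph{Step 3: integration over $\PP^d$.} Put $p'_B=p_B+\epsilon$, and define $w'_i$ and $w'$ as in Lemma \ref{lem:arrangement}. Then $0\le w'_i-\tilde w_i=O(\epsilon)$. The metric $\Phi$ has degree $d+1-\sum\tilde w_i$. Let $\Phi'$ be its multiple of degree $d+1-\sum w'_i$. The uniform bound on the $\phi_u$ implies
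$$\Phi-\Phi'\ge\sum(w'_i-\tilde w_i)\log|\ell_i|^2-O(\epsilon),\qquad\E(\Phi')=\E(\Phi)+O(\epsilon).$$
So in \eqref{eq:marginal} we may replace $(\Phi,\tilde w_i)$ by $(\Phi',w'_i)$ at a cost of $O(\epsilon)$. Apply Lemma \ref{lem:arrangement} and \eqref{eq:energy}, let $k\to\infty$, and then let $\epsilon\to0$. We get
$$2E_v\le r\log(2\pi^2)+\int\rho\log\rho+2h_d-d\log(1-w)-2\sum p_B\log|\det B|.$$
Finally, concavity of the logarithm and \eqref{eq:meandelta} give
$$\int\rho\log\rho\le\log\frac{(d+1)^d(1-w)^d}{d!}-\log\frac V{n!},$$
which proves the proposition.
\end{proof}

\section{The height on the stable locus}

\begin{thm}\label{thm:main}
Let $(\X,\D)$ be an arithmetic log Fano variety whose generic fibre is K-semistable and of arrangement type, for a torus of rank $r=n-d$. Then, for any continuous plurisubharmonic metrics of mass one,
$$2h+\log\frac V{n!}\ \le\ r\log(2\pi^2)+2h_d+\log\frac{(d+1)^d}{d!}\ \le\ n\log(2\pi^2).$$
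\end{thm}

\begin{proof}
Insert Propositions \ref{prop:finite} and \ref{prop:infinite} into Lemma \ref{lem:sum}. The weights $n_v$ of the infinite places add up to one, and $\sum_vn_v\log|\det B|_v=0$ by the product formula. This proves the first inequality. Applying it to $\PP^d_\ZZ$ with its full torus gives $2h_d+\log((d+1)^d/d!)\le d\log(2\pi^2)$, and hence the second.
\end{proof}

\begin{cor}\label{cor:surfaces}
Suppose that $(X,D)$ is K-semistable and is geometrically $\PP^n$ with boundary supported on hyperplanes. Then every model satisfies
$$h\le h_n+\frac12\log\frac{(n+1)^n}V.$$
Conjecture \ref{conj} holds for these models, with strict inequality if $D\ne0$. In particular it holds whenever $n=1$.
\end{cor}

\begin{proof}
The displayed bound is the case $r=0$ of the theorem. Formula \eqref{eq:hn} gives $2h_n>1$, so $s\mapsto s(2h_n-\log s)$ is strictly increasing on $(0,1]$. Apply this to $s=V/(n+1)^n$. Every log Fano curve is geometrically $\PP^1$ with weighted points.
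\end{proof}

\begin{cor}\label{cor:degree}
If $(X,D)$ is K-semistable of arrangement type, $n\ge2$ and $V\le2n^n$, then $Vh<(n+1)^nh_n$ for every model.
\end{cor}

\begin{proof}
By the theorem $2Vh\le V\big(n\log(2\pi^2)-\log(V/n!)\big)$. The right side is increasing for $V\le2n^n$, because $V/n!\le2e^n$ there. So it suffices to check that
\begin{equation}\label{eq:numerical}
2n^n\Big(n\log(2\pi^2)-\log\frac{2n^n}{n!}\Big)<(n+1)^n\cdot2h_n.
\end{equation}
For $n=2,3,4$ the left side is less than $36.7$, $365$, $4543$, and the right side is greater than $36.8$, $382$, $4885$.

For $n\ge5$ we use $n!\le e\,n^{n+1/2}e^{-n}$ and $\sum_{j\le n}1/j\ge\log n+0.577$. These show that the bracket in \eqref{eq:numerical} is at most $1.983n+\frac12\log n+0.31$, and that
$$2h_n\ge1.721n+\tfrac12\log n-0.423.$$
Also $2n^n/(n+1)^n\le0.804$. So the right side of \eqref{eq:numerical} exceeds the left by at least $(n+1)^n(0.126n+0.098\log n-0.673)$, which is positive.
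\end{proof}

When there is no boundary, the restriction on the degree can be removed by the following results. A K-semistable Fano manifold other than $\PP^n$ has $V\le2n^n$, by Li--Miao \cite{LM}. A K-semistable Fano variety has $V\le(1+1/n)^n\,\widehat{\operatorname{vol}}(x,X)$ at every closed point $x$, by Liu \cite{Liu}. At a singular klt point the normalised volume $\widehat{\operatorname{vol}}(x,X)$ is at most $2(n-1)^n$, by \cite{ODP}, so again $V\le2n^n$. The papers \cite{LM,ODP} are recent preprints, and we use them only in the next statement.

\begin{cor}\label{cor:AB}
Conjecture \ref{conj} holds for every model of a K-semistable Fano variety $X$ of arrangement type with $D=0$. The inequality is strict unless $X$ is geometrically $\PP^n$.
\end{cor}

\begin{proof}
If $X$ is geometrically $\PP^n$ use Corollary \ref{cor:surfaces}. Otherwise $n\ge2$ and $V\le2n^n$, and Corollary \ref{cor:degree} applies.
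\end{proof}

\begin{rmk}\
\begin{enumerate}
\item For the canonical model of a toric variety, the bound $2h+\log(V/n!)\le n\log(2\pi^2)$ is due to Andreasson--Berman \cite{AB1}. The use of the Santal\'o inequality, and the deduction of the conjecture from this bound and a gap in the degrees, are both theirs.
\item In \cite{AB2} they treat diagonal hypersurfaces in $\PP^{n+1}_\ZZ$, hyperplane arrangements in $\PP^n_\ZZ$, toric pairs of dimension at most three, and arithmetic surfaces with at most three boundary points. Lemma \ref{lem:arrangement} is a local form of their reduction from arrangements to toric pairs by convexity in the weights.
\item The conditions in Lemma \ref{lem:stable} are those of Ilten--S\"u\ss\ \cite{IS} when $d=1$, and of Fujita \cite{FujArr} when $r=0$. Chebyshev transforms on Okounkov bodies were introduced by Witt Nystr\"om \cite{WN} and applied to heights by Yuan \cite{Yuan}. Height bounds from Chow semistability go back to Bost \cite{Bost} and Zhang \cite{Zh96}.
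\end{enumerate}
\end{rmk}

\section{Examples}

\begin{example}
Suppose that a torus of rank $n-1$ acts faithfully on $(X,D)$ over $\overline F$. Some invariant open set is the product of the torus and a curve. The curve is rational, because log Fano varieties are rationally connected \cite{QZ}. Every non-trivial valuation of its function field over $\overline F$ is a multiple of the order at a point. So the pair is of arrangement type with $d=1$. If it is K-semistable then every model satisfies
$$2h+\log\frac V{n!}\le(n-1)\log(2\pi^2)+\log(2\pi e).$$
Thus Corollary \ref{cor:AB} covers all K-semistable Fano varieties of complexity one, smooth or not.
\end{example}

\begin{example}
Let $X$ be the quadric $\sum_{i=1}^mx_iy_i=0$ with $m\ge3$. It is homogeneous, hence K-semistable. The quotient by a maximal torus is the hyperplane $\sum z_i=0$ in $\PP^{m-1}$, where $z_i=x_iy_i$, and the divisors $x_i=0$ and $y_i=0$ lie over $z_i=0$. So $X$ is of arrangement type with $d=m-2$. Odd dimensional quadrics are similar. The general arrangement varieties of Hausen--Hische--Wrobel \cite{HHW} supply further varieties of arrangement type in every complexity.
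\end{example}

\begin{example}
Let $\X=\PP^n_\ZZ$ and let $\D$ be $w$ times the sum of the coordinate hyperplanes, with $0\le w<1$. The K\"ahler--Einstein metric in the proof of Lemma \ref{lem:arrangement}, normalised to have mass one, gives $2h=2h_n-n\log(1-w)$. Since $V=(n+1)^n(1-w)^n$, the bound on $h$ in Corollary \ref{cor:surfaces} is attained in every degree that occurs.
\end{example}

\begin{example}
Let $X$ be the blowup of $\PP^2$ at a point, which is the fibre of the first family of negative CM degree in \cite{FR}. It is toric, but the barycentre of $\rho$ is not $0$. Pulling the metric back along a one-parameter subgroup of $T$ preserves its mass and changes the height linearly, with slope given by this barycentre. So the height is unbounded above, and stability cannot be dropped from Theorem \ref{thm:main}.
\end{example}

\end{document}
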